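# Exotic surfaces in the 4-ball from the light bulb trick and the adjunction inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, Miller and Zemke proved that infinitely many knots each bound infinitely many genus one surfaces in $B^4$ that are topologically isotopic but pairwise non-diffeomorphic. We give a short proof. The isotopies come from the light bulb trick, lifted through the Hopf fibration. The surfaces are distinguished by the minimal genus of closed surfaces in a double of the exterior. No Floer homology, Seiberg–Witten gluing formula or topological classification theorem is used.

## 1. Introduction

Let $K_0$ be the right-handed trefoil, and let $K_m$ be the untwisted positive Whitehead double of $K_{m-1}$. These knots are distinct, since the JSJ decomposition of the exterior of $K_m$ consists of the trefoil exterior and $m$ copies of the Whitehead link exterior. The following therefore gives the main theorem of [JMZ, Theorem 1.1] in full.

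**Theorem.** *For every $m\ge2$, the knot $K_m$ bounds infinitely many smooth, properly embedded, orientable genus one surfaces in $B^4$ that are pairwise topologically ambient isotopic rel boundary, but such that no diffeomorphism of $B^4$ takes one to another.*

The diffeomorphisms need not fix the boundary or preserve orientation.

**Previous work.** The proof in [JMZ] uses twist rim surgery [FS1, Kim]. Its topological half rests on theorems of Freedman and Zeeman [Ze]. Its smooth half needs perturbed sutured Floer cobordism maps, an integrality theorem and a concordance surgery formula for these maps, and functoriality of the transverse invariant. The authors also sketch an alternative, which extends the surface to a plane curve and applies the surgery formula for relative Seiberg–Witten invariants. They state it only for diffeomorphisms fixing $S^3$ pointwise.

Conway and Powell [CP] obtain the topological isotopies, in greater generality, from a surgery-theoretic classification. Using that theory, Hayden [Ha] and Hayden–Sundberg [HS] found exotic pairs detected by the adjunction inequality and by Khovanov homology, respectively. Hayden's construction also gives arbitrarily large finite families. Guth, Hayden, Kang and Park [GHKP] found an infinite family of exotic disks. They use Conway–Powell theory, Seiberg–Witten computations, and a further construction to remove the boundary condition.

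**What is new.** The surfaces below are of the same kind as in [JMZ], but the proof is different.

* We define an elementary invariant $G(S)\in\mathbb N$ of the pair $(B^4,S)$, and construct surfaces $S_n$ with $G(S_n)>2n$ (Proposition 3). The bound comes from counting the zeros of a vector field and applying the adjunction inequality for closed symplectic manifolds. This replaces all the Floer theory in [JMZ]. Invariance under arbitrary diffeomorphisms is built into the definition.
* We obtain the topological isotopies directly from Freedman's slice disk (Lemma 1), without Zeeman's theorem.

**Borrowed ideas.** Studying rim surgery through a fibre sum, and the fact that knot surgery with a fibred knot is symplectic, are due to Fintushel and Stern [FS1, FS2]. Passing to a plane curve is suggested in [JMZ]. The symplectic gluings, which we carry out by hand, are those of Gompf [Go] and Thurston [Th]. Perturbing a Lagrangian torus with both signs comes from [MT, Sm]. Minimal genus is used to separate infinite families of 4-manifolds in [Ya]. Twist spinning is related to circle actions in [Pa], and the straightening of an arc in Lemma 1 parallels a step in [JMZ].

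## 2. Inputs and notation

Everything is smooth unless stated otherwise, and $I=[-1,1]$. We use two deep theorems.

**Fact A** (Freedman [FQ, 11.7B and §9.3]). *If a knot has Alexander polynomial $1$, then any $0$-framed tubular neighbourhood $S^1\times I^2\to S^3$ of it extends to a topological embedding $D^2\times I^2\to B^4$.*

**Fact B** (adjunction inequality [Ta, KM, MST]). *Let $(Z,\omega)$ be a closed connected symplectic 4-manifold with $b^+>1$. If $\Gamma\subset Z$ is a closed connected oriented surface of genus $g\ge1$ with $\Gamma\cdot\Gamma\ge0$, then*
$$2g-2\ \ge\ \Gamma\cdot\Gamma+|\langle c_1(\omega),[\Gamma]\rangle|.$$

We also use two elementary results. Let $\Sigma_m$ be the standard genus one Seifert surface of $K_m$. It is the plumbing of a positive Hopf band and a $0$-framed annulus with core $K_{m-1}$.

**Fact C** (Rudolph). *The surface $\Sigma_m$ is quasipositive* [R2, Lemmas 1 and 2]. *Hence* [R1], *for some $d\geq 2$, it is ambient isotopic to a subsurface of the fibre of the $(d,d)$ torus link,*
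$$P_d=\{(x,y)\in S^3\subset\mathbb C^2: x^d+y^d\in\mathbb R_{>0}\}.$$

**Fact D** (symplectic neighbourhood theorem, with uniqueness of tubular neighbourhoods). *Let $C\times D^2$ be a tubular neighbourhood of a closed symplectic surface $C$ in a symplectic 4-manifold $(X,\omega)$. After pulling $\omega$ back by a diffeomorphism isotopic to the identity, we have $\omega=\omega|_C+c\,dx\wedge dy$ on each component of $C\times D^2$, with $c\neq0$ constant.*

**Replacement.** For $n\ge1$, let $M_n$ be the exterior of the $(2,2n+1)$ torus knot. It fibres over $S^1$, and the fibre $F_n$ has genus $n$ and one boundary component. Identify a collar of $\partial M_n$ with a collar of $\partial(S^1\times D^2)$, so that the fibration is projection to $S^1$ and the circles $S^1\times\mathrm{pt}$ are meridians of the knot.

We can then *replace* an embedded $S^1\times D^2$ by $M_n$. Likewise we can replace an embedded $T^2\times D^2$ by $Q_n=S^1\times M_n$, which is an $F_n$-bundle over $T^2$. Just as for $T^2\times D^2$:

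* $H_1(\partial Q_n)\to H_1(Q_n)$ is onto, with kernel generated by $\mathrm{pt}\times\partial D^2$;
* $H_2(Q_n)\cong\mathbb Z$ is generated by $T^2\times\mathrm{pt}$.

## 3. The surfaces and the topological isotopies

### A local model

Let $\pi:S^3\times\mathbb R\to S^2\times\mathbb R$ be the Hopf map times the identity, and write points of $S^3\times\mathbb R$ as $(z_1,z_2,t)$. The cylinder $A=\{z_2=0\}$ is the preimage of a line $\ell=\mathrm{pt}\times\mathbb R$. Put
$$\Lambda=\{(0,1)\}\times\mathbb R,\qquad U=(S^3\times\mathbb R)\setminus\Lambda .$$
Then $(U,A)\cong(\mathbb R^3,\text{unknot})\times\mathbb R$.

**Lemma 1.** *Let $\ell'\subset S^2\times\mathbb R$ be an embedded line that misses $\pi(\Lambda)$ and agrees with $\ell$ outside a compact set. Then a compactly supported diffeomorphism of $U$ takes $A'=\pi^{-1}(\ell')$ to $A$.*

*Proof.* By the classical light bulb trick, a compactly supported isotopy of $S^2\times\mathbb R$ takes $\ell'$ to $\ell$. Lifting it with a connection gives a compactly supported diffeomorphism $\phi$ of $S^3\times\mathbb R$ with $\phi(A')=A$. It suffices to make $\phi$ the identity near $\Lambda$, by postcomposing with compactly supported diffeomorphisms that preserve $A$.

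Choose a function $\theta(t)$ equal to $0$ for $t\ll0$ and to $2\pi$ for $t\gg0$. For $j=1,2$, let $\tau_j$ multiply $z_j$ by $e^{i\theta(t)}$. Both maps have compact support and preserve $A$.

The coordinate $z_2$ is a homotopy equivalence from the complement of $A$ to $\mathbb C\setminus0$. Composing $\phi$ with a power of $\tau_2$, we make the winding number of $z_2$ along $\phi|_\Lambda$ zero. Then $\phi|_\Lambda$ is homotopic to the inclusion, with compact support, in the complement of $A$. Homotopic arcs in a 4-manifold are isotopic by general position. By isotopy extension, we may assume $\phi|_\Lambda=\mathrm{id}$.

The normal derivative of $\phi$ along $\Lambda$ now defines an element of $\pi_1GL_3^+(\mathbb R)=\mathbb Z/2$. The map $\tau_1$ fixes $\Lambda$ pointwise and represents the generator. Composing with $\tau_1$ if necessary, we make this element trivial. By uniqueness of tubular neighbourhoods, an isotopy compactly supported near $\Lambda$ then makes $\phi$ the identity near $\Lambda$. ∎

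### Placing the model in $B^4$

Fix $m\ge2$, and take $\Sigma=\Sigma_m\subset P_d$ as in Fact C. Let $\gamma\subset\Sigma$ be the core of the $0$-framed annulus. It meets the core of the Hopf band once. It has Alexander polynomial $1$, because $K_{m-1}$ is an untwisted double.

Choose a tubular neighbourhood $\nu:S^1\times I^2\to S^3\setminus\partial\Sigma$ of $\gamma$ with $\nu^{-1}(\Sigma)=S^1\times I\times0$. It is $0$-framed, so Fact A extends it to a topological embedding $h:D^2\times I^2\to B^4$.

Choose $\rho:\Sigma\to[\frac12,1]$ such that $\rho^{-1}(1)=\partial\Sigma$, $d\rho\ne0$ along $\partial\Sigma$, and $\rho=\frac12$ on $\nu(S^1\times I\times0)$. The pushed-in Seifert surface is
$$S=\{\rho(p)\,p:p\in\Sigma\}\subset B^4 .$$
We also write $\gamma$ for its copy on $S$. Define a topological embedding $e:D^2\times I^2\to B^4$ by
$$e(z,y)=\begin{cases}\frac13\,h(3z,y),&|z|\le\frac13,\\[2pt] |z|\,\nu(z/|z|,y),&|z|\ge\frac13.\end{cases}$$
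Then $e^{-1}(S)=\{|z|=\frac12\}\times I\times0$. The interior of the pair $(D^2\times I^2,e^{-1}(S))$ is thus diffeomorphic to $(\mathbb R^3,\text{unknot})\times\mathbb R$. Restricting to it, we obtain an open topological embedding
$$e:U\to\operatorname{int}B^4,\qquad e^{-1}(S)=A,$$
which is a smooth embedding near $A$.

### The surfaces $S_n$

Choose a solid cylinder $b=I\times D^2\subset S^2\times\mathbb R$ that meets $\ell$ in its axis $a=I\times0$. Take it so thin that $e$ is a smooth embedding near $\pi^{-1}(b)$. Trivializing the circle bundle over $b$ identifies $N=e(\pi^{-1}(b))$ with $S^1\times b$. Here $S\cap N=S^1\times a$, and we centre $b$ so that this annulus has core $\gamma$.

Let $V=S^1\times D^2\subset\operatorname{int}b\setminus a$ be the solid torus obtained by revolving a small disk about the axis, at the middle height. Replacing $V$ by $M_n$ turns $b$ into another 3-ball. Indeed, if $b$ is placed standardly in $S^3$, the exterior of $V$ is a solid torus with meridian $S^1\times\mathrm{pt}$, and its union with $M_n$ is $S^3$.

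Identify the new ball with $b$ by a diffeomorphism that is the identity near the boundary. Let $a_n\subset b$ be the image of $a$, a knotted arc, and set
$$S_n=(S\setminus N)\cup(S^1\times a_n).$$
This is a smooth orientable genus one surface with boundary $K_m$. By construction,
$$(B^4,S_n)\cong(B_n,S),\tag{1}$$
where $B_n$ is $B^4$ with $S^1\times V=T^2\times D^2$ replaced by $Q_n$. Shrinking $V$ towards the axis does not change the diffeomorphism type of $(B_n,S)$.

**Proposition 2.** *Each $S_n$ is topologically ambient isotopic to $S$ rel boundary.*

*Proof.* Let $\phi$ be given by Lemma 1 for $\ell'=(\ell\setminus a)\cup a_n$. Extend $e\phi e^{-1}$ by the identity. This is a homeomorphism of $B^4$ that fixes $S^3$ pointwise and takes $S_n$ to $S$. By the Alexander trick it is isotopic to the identity rel $S^3$. ∎

## 4. The invariant

Let $S'\subset B^4$ be any connected, properly embedded, orientable genus one surface bounded by a knot. Let $S'\times D^2$ be a tubular neighbourhood, with exterior $E$. Then $H_1(E)\cong\mathbb Z$ is generated by a meridian. Homotopy classes of unit normal fields on $S'$ form a torsor over $\operatorname{Hom}(H_1(S'),\mathbb Z)$. So there is a unique class for which every curve in $S'\times\{1\}$ is null-homologous in $E$. We call this the *preferred framing*.

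Using this framing, glue two copies of $E$ along $S'\times S^1$ by $(p,z)\mapsto(p,\bar z)$. Call the resulting compact orientable 4-manifold $W(S')$. By uniqueness of tubular neighbourhoods, its diffeomorphism type depends only on that of the pair $(B^4,S')$.

An oriented simple closed curve $c\subset S'$ gives two 2-cycles in $W(S')$. One is the *rim torus* $R_c=c\times S^1$. The other, $\hat c$, is the difference of the two copies of a 2-chain in $E$ bounded by $c\times\{1\}$. Pushing $R_c$ into one copy of $E$ shows that
$$R_c\cdot R_{c'}=0,\qquad R_c\cdot\hat c'=\pm\,c\cdot c'.\tag{2}$$
If $c\cdot c'=1$, then $R_c,R_{c'},\hat c,\hat c'$ span a nondegenerate 4-dimensional subspace of $H_2(W(S');\mathbb Q)$ containing an isotropic plane. Hence
$$b^+(W(S'))\ge2\quad\text{for either orientation.}\tag{3}$$

**Definition.** $G(S')$ is the least $g\ge1$ such that, for each orientation of $W(S')$, the space $H_2(W(S');\mathbb Q)$ is spanned by closed connected oriented embedded surfaces of genus $g$ and positive self-intersection.

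This number is finite. By (3), the classes of positive square form a nonempty open cone, so finitely many integral ones span. Each is represented by a connected embedded surface, and adding trivial handles makes the genera equal. By its definition, $G(S')$ is invariant under all diffeomorphisms of $B^4$.

## 5. The genus bound

**Proposition 3.** $G(S_n)>2n$.

*Proof.* We embed $W(S_n)$ in a closed manifold with two symplectic forms whose first Chern classes differ by $8n$ times the dual of a rim torus.

**Step 1. Extend $S$ to a closed complex curve.** The affine curve $x^d+y^d=1$ is the radial graph $\{r(p)p:p\in P_d\}$, where $r=(x^d+y^d)^{-1/d}\ge1$. Choose $k:S^3\to(0,\infty)$ with $k=r/\rho$ on $\Sigma$ and $k<r$ on $P_d\setminus\Sigma$. To do so, extend $r/\rho$ to a small neighbourhood of $\Sigma$ and interpolate with the constant $\frac12$.

The map $tp\mapsto t\,k(p)\,p$, for $0\le t\le1$ and $p\in S^3$, embeds $B^4$ in $\mathbb C^2$ after radial smoothing near the origin. The preimage of the curve is exactly $S$.

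Pass to $\mathbb{CP}^2$ and blow up $d^2$ points of the projective curve outside this ball. We obtain a closed Kähler surface $X\supset B^4$ and a smooth complex curve $C\subset X$ with
$$C\cdot C=0,\qquad C\cap B^4=S.$$

**Step 2. Double along $C$.** Since $\partial S$ is connected, $H^1(C)\to H^1(S)$ is onto. So the preferred framing of $S$ extends over $C$. Choose a tubular neighbourhood $C\times D^2$ with this framing that meets $B^4$ in $S\times D^2$. Near $\gamma$, take its fibres to be small round disks in the $D^2$ factor of $N=S^1\times I\times D^2$. Shrink $V$ so that $S^1\times V$ lies in this neighbourhood. The core torus of $S^1\times V$ is then $\gamma\times(\text{circle})\subset C\times D^2$.

By Fact D, we may assume the symplectic form is a product on $C\times D^2$. The core torus is then Lagrangian.

Remove from $X$ a thinner tube $C\times\{|z|<\delta\}$ whose closure misses $S^1\times V$. Glue two copies of the remainder by $(p,z)\mapsto(p,\bar z)$. In the coordinates $u=|z|^2-\delta^2$ and $\theta=\arg z$, the area form on the disk is a constant multiple of $du\wedge d\theta$. This is preserved by $(u,\theta)\mapsto(-u,-\theta)$, so the forms glue. We obtain a closed symplectic manifold $(Z,\omega)$ containing $W(S)$.

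Write $R=R_\gamma$. By (2), $[R]\ne0$ in $H_2(Z;\mathbb R)$. The manifold $Z$ contains two disjoint copies $N_1,N_2$ of $S^1\times V=T^2\times D^2$, with Lagrangian cores $T_1,T_2$. Moving radially carries $T_i$ first to a torus $T^2\times\mathrm{pt}\subset\partial N_i$, and then, outside $N_1\cup N_2$, to $R$. Orient $T_i$ accordingly.

Let $Z_n$ be obtained by replacing both $N_1$ and $N_2$ by $Q_n$. By Mayer–Vietoris, replacement does not change the first homology of the exterior of $S$, or the classes of curves on its boundary. So $S$ has the same preferred framing in $B_n$ as in $B^4$. By (1) and (3),
$$W(S_n)\subset Z_n,\qquad b^+(Z_n)\ge2 .$$

**Step 3. Construct two symplectic forms on $Z_n$.** Choose a closed 2-form $\eta$ on $Z$ with $\int_R\eta>0$. After adding an exact form, $\eta$ restricts to a positive area form on both $T_i$. For small $\varepsilon>0$, the forms
$$\omega_\pm=\omega\pm\varepsilon\eta$$
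are symplectic. Each $T_i$ is symplectic for $\omega_\pm$, and with its symplectic orientation it represents $\pm[R]$.

Fix a sign. By Fact D, we may assume $\omega_\pm=\alpha+c\,dx\wedge dy$ on $N_i$, where $\alpha$ is an area form on $T^2$. Extend $c\,dx\wedge dy$ from a collar to an area form $\sigma$ on $F_n$. By Moser's argument, the monodromy of $M_n$ can be isotoped, rel a collar, to preserve $\sigma$. Then $\sigma$ defines a closed 2-form on $M_n$, and hence on $Q_n$.

Split $TQ_n=\mathcal H\oplus\mathcal V$, where $\mathcal V$ is tangent to the fibres and $\mathcal H=\ker\sigma$ is identified with the pullback of $T(T^2)$. For the closed form $\alpha+\sigma$, these summands are symplectic and orthogonal. So $\alpha+\sigma$ is symplectic, and it agrees with $\omega_\pm$ near $\partial Q_n$.

Doing this for $i=1,2$ gives a symplectic form $\Omega_\pm$ on $Z_n$. The two forms $\Omega_\pm$ induce the same orientation, since both orient $Z\setminus(N_1\cup N_2)$ as $\omega$ does.

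**Step 4. Compute their Chern classes.** Let $L=\det_{\mathbb C}(TZ,\omega)$. It is trivial on each Lagrangian torus $T_i$. So it has a section $s$, transverse to zero, whose zero surface $Y$ misses $N_1\cup N_2$. Each $\omega_\pm$ is joined to $\omega$ by a path of symplectic forms. We may therefore identify both determinant bundles with $L$, and use the same $s$ and $Y$ for both signs.

Fix a sign. Since $N_i$ deformation retracts to $T_i$, we can homotope $s$, without changing its zeros, so that $s=\xi\otimes\partial_x$ on $N_i$. Here $\xi$ is a nowhere zero vector field on $T^2$.

On $Q_n$ the determinant bundle is $\mathcal H\otimes\mathcal V$. Extend $\partial_x$ from the collar to a generic section $v$ of $\mathcal V$, and extend $s$ over $Q_n$ by $\xi\otimes v$. The new zeros form a closed surface in $Q_n$. By Poincaré–Hopf, its intersection number with a symplectically oriented fibre is
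$$\chi(F_n)-\chi(D^2)=-2n.$$

The symplectically oriented torus $T^2\times\mathrm{pt}$ generates $H_2(Q_n)$, meets that fibre once positively, and represents $\pm[R]$ in $Z_n$. So each of the two copies of $Q_n$ contributes $\mp2n[R]$, and
$$\operatorname{PD}c_1(\Omega_\pm)=[Y]\mp4n[R].\tag{4}$$

**Step 5. Apply the adjunction inequality.** Let $g=G(S_n)$, and orient $W(S_n)$ as a subset of $Z_n$. By (2), $R$ pairs nontrivially with $H_2(W(S_n);\mathbb Q)$. So some surface $\Gamma$ in the spanning set that defines $G(S_n)$ has $R\cdot\Gamma\neq0$. It has genus $g$ and positive self-intersection. Applying Fact B to both forms and using (4),
$$2g-2\ \ge\ \max_\pm\,\bigl|\,Y\cdot\Gamma\mp4n\,R\cdot\Gamma\,\bigr|\ \ge\ 4n\,|R\cdot\Gamma|\ \ge\ 4n .$$
Hence $g>2n$. ∎

**Proof of the Theorem.** The surfaces $S_n$ have genus one and boundary $K_m$. They are pairwise topologically isotopic rel boundary by Proposition 2. Put $n_1=1$ and $n_{j+1}=G(S_{n_j})$. By Proposition 3, the numbers $G(S_{n_j})$ strictly increase. So no diffeomorphism of $B^4$ takes one of $S_{n_1},S_{n_2},\dots$ to another. ∎

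## References

[CP] A. Conway, M. Powell, *Embedded surfaces with infinite cyclic knot group*, Geom. Topol. 27 (2023).

[FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.

[FS1] R. Fintushel, R. Stern, *Surfaces in 4-manifolds*, Math. Res. Lett. 4 (1997).

[FS2] R. Fintushel, R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).

[GHKP] G. Guth, K. Hayden, S. Kang, J. Park, *Doubled disks and satellite surfaces*, arXiv:2310.19713.

[Go] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[Ha] K. Hayden, *Exotically knotted disks and complex curves*, arXiv:2003.13681.

[HS] K. Hayden, I. Sundberg, *Khovanov homology and exotic surfaces in the 4-ball*, J. Reine Angew. Math. 809 (2024).

[JMZ] A. Juhász, M. Miller, I. Zemke, *Transverse invariants and exotic surfaces in the 4-ball*, Geom. Topol. 25 (2021); arXiv:2001.07191.

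[Kim] H. J. Kim, *Modifying surfaces in 4-manifolds by twist spinning*, Geom. Topol. 10 (2006).

[KM] P. Kronheimer, T. Mrowka, *The genus of embedded surfaces in the projective plane*, Math. Res. Lett. 1 (1994).

[MST] J. Morgan, Z. Szabó, C. Taubes, *A product formula for the Seiberg–Witten invariants and the generalized Thom conjecture*, J. Differential Geom. 44 (1996).

[MT] C. McMullen, C. Taubes, *4-manifolds with inequivalent symplectic forms and 3-manifolds with inequivalent fibrations*, Math. Res. Lett. 6 (1999).

[Pa] P. S. Pao, *Nonlinear circle actions on the 4-sphere and twisting spun knots*, Topology 17 (1978).

[R1] L. Rudolph, *Constructions of quasipositive knots and links, III: A characterization of quasipositive Seifert surfaces*, Topology 31 (1992).

[R2] L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. 29 (1993).

[Sm] I. Smith, *On moduli spaces of symplectic forms*, Math. Res. Lett. 7 (2000).

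[Ta] C. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).

[Th] W. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976).

[Ya] K. Yasui, *Nuclei and exotic 4-manifolds*, arXiv:1111.0620.

[Ze] E. C. Zeeman, *Twisting spun knots*, Trans. Amer. Math. Soc. 115 (1965).
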